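\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gf}{\mathfrak{f}}
\newcommand{\gE}{\mathfrak{E}}
\newcommand{\cat}{\hat{\mathcal{C}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
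\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Versal deformation rings of finite groups]
{Inverse problems for versal deformation rings of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finite field of characteristic $p$. We study which rings $R$ are
versal deformation rings of representations of finite groups over $k$, with no
restriction on the dimension of $R[1/p]$. Suppose that $R$ modulo its $p$-power
torsion is a complete intersection of codimension $c$. We show that
$R[[t_1,\ldots,t_c]]$ is such a deformation ring if and only if $R$ is
algebraizable and $R[1/p]$ is regular. We also determine, up to power series
variables and with no hypothesis on the singularities, all maximal flat quotients
of these deformation rings. Here there is exactly one further obstruction, and it
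lies in a quotient of $K_0(R[1/p])$. Examples show that the extra variables, the
complete intersection hypothesis and the condition in $K_0$ are all needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $k$ be a finite field of characteristic $p$, let $W$ be its ring of Witt
vectors, and let $\cat$ be the category of complete Noetherian local commutative
$W$-algebras with residue field $k$. Every finite dimensional representation $V$
of a finite group $\Gamma$ over $k$ has a versal deformation ring $R(\Gamma,V)$ in
$\cat$. The following inverse problem goes back to Bleher, Chinburg and de Smit
\cite{bcd1}.

\begin{question}
\label{q:inverse}
Which rings in $\cat$ are of the form $R(\Gamma,V)$ with $\Gamma$ finite?
\end{question}

Call $R$ and $R'$ \emph{stably isomorphic} if
$R[[t_1,\ldots,t_a]]\cong R'[[t_1,\ldots,t_b]]$ for some $a$ and $b$. For
instance, $R(\Gamma,V)$ is stably isomorphic to the framed deformation ring of
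$V$. Write $R^\fl$ for the quotient of $R$ by its $p$-power torsion. The ring
$R(\Gamma,V)^\fl$ governs the lifts of $V$ to rings without $p$-torsion. In the
spirit of Vakil \cite{vakil} one can then ask:

\begin{question}
\label{q:flat}
Which rings in $\cat$ are stably isomorphic to $R(\Gamma,V)^\fl$ with $\Gamma$
finite?
\end{question}

We answer Question \ref{q:inverse}, up to an explicit number of variables, whenever
$R^\fl$ is a complete intersection, and we answer Question \ref{q:flat} completely.
We call $R$ \emph{algebraizable} if $R\cong W[[x_1,\ldots,x_h]]/I$ for an ideal $I$
generated by polynomials.

\begin{thm}
\label{thm:main1}
Let $R\in\cat$, and suppose that $R^\fl$ is a nonzero complete intersection. Let
$c$ be the embedding dimension of $R^\fl/pR^\fl$ minus its Krull dimension. The
following are equivalent.
\begin{enumerate}
\item[(i)] $R$ is algebraizable and $R[1/p]$ is regular.
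\item[(ii)] $R[[t_1,\ldots,t_c]]\cong R(\Gamma,V)$ for some finite group $\Gamma$
and some $V$.
\item[(iii)] $R$ is stably isomorphic to $R(\Gamma,V)$ for some finite group
$\Gamma$ and some $V$.
\end{enumerate}
If $R^\fl=W$, the deformation ring in (ii) can be taken to be universal.
\end{thm}

Both the torsion of $R$ and the dimension of $R[1/p]$ are arbitrary here. No
variables are added when $R^\fl$ is a power series ring over $W$.

For a finite group $G$ and a finitely generated projective $R[1/p]G$-module $E$,
let $\langle E\rangle$ be the class of $\End_{R[1/p]G}(E)$ in $K_0(R[1/p])$. Let
$\gE(R)$ be the subgroup generated by all these classes. It depends only on the
ring $R[1/p]$. If $*$ denotes duality, then
\begin{equation}
\label{eq:sandwich}
\Z+\{x+x^*: x\in K_0(R[1/p])\}\;\subset\;\gE(R)\;\subset\;\{x: x=x^*\}.
\end{equation}
Indeed $[E]+[E]^*=\langle E\oplus R[1/p]\rangle-\langle E\rangle-1$ when $G=1$, and
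the trace form on $\End_{R[1/p]G}(E)$ is perfect for all $G$. The quotient of the
two outer groups is killed by $2$. Let $\Omega_R$ be the module of continuous
differentials of $R$ over $W$, with $p$ inverted.

\begin{thm}
\label{thm:main2}
A ring $R\in\cat$ without $p$-torsion is stably isomorphic to $R(\Gamma,V)^\fl$ for
some finite group $\Gamma$ and some $V$ if and only if
\begin{enumerate}
\item $R$ is algebraizable,
\item $R[1/p]$ is regular, and
\item the class of the projective module $\Omega_R$ lies in $\gE(R)$.
\end{enumerate}
\end{thm}

Condition (3) holds if $\Omega_R$ is stably free, but it is strictly weaker than
this; see Remark \ref{rem:notfree}. The next result rules out three natural
strengthenings of these theorems.

\begin{thm}
\label{thm:main3}
In the following statements $\Gamma$ ranges over all finite groups.
\begin{enumerate}
\item[(a)] Let $m\ge3$ be prime to $p$, and let $R=W[[x,y]]/(x^m+y^m-p)$. Then
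$R[[t]]$ is of the form $R(\Gamma,V)$, but $R$ is not.
\item[(b)] There is a flat Gorenstein ring which is stably isomorphic to some
$R(\Gamma,V)^\fl$ but to no $R(\Gamma,V)$.
\item[(c)] There is a flat algebraizable ring $R$ with $R[1/p]$ regular which is
stably isomorphic to no $R(\Gamma,V)^\fl$.
\end{enumerate}
\end{thm}

By (b), ``complete intersection'' cannot be replaced by ``Gorenstein'' in Theorem
\ref{thm:main1}. We do not know a complete list of obstructions of the kind behind
(a) and (b), so Question \ref{q:inverse} itself remains open in general.

Bleher and Chinburg \cite{bc} found the first universal deformation ring which is
not a complete intersection. Bleher, Chinburg and de Smit \cite{bcd2} then realized
$W[[t]]/(p^nt,t^2)$ by a finite group for all $p$ and $n$. These rings have
$R^\fl=W$, so they are covered by Theorem \ref{thm:main1}. The base change theorem
of \cite[\S2]{bcd2} carries our examples over to other coefficient rings. Unlike
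theirs, our representations are reducible.

Dorobisz \cite{d1}, and independently Eardley and Manoharmayum \cite{em}, proved
that every $R\in\cat$ is a universal deformation ring of a profinite group
$\mathrm{SL}_n(R)$. This group is finite only when $R$ is. Dorobisz \cite{d2} also
proved that $R[1/p]$ is finite \'etale over $W[1/p]$ when $R$ is a
\emph{universal} deformation ring of a finite group. Lara \cite{lara} showed that
$W[[x]]/(x^2-px)$ is a quotient of such a ring when $[k:\F_p]$ is even. By
\cite{d2}, generic fibres of positive dimension occur only for versal rings which
are not universal. These are our main concern.

The paper is organized as follows. In \S\ref{s:def} we give a criterion for
recognizing a versal deformation ring, and we prove that the conditions in Theorems
\ref{thm:main1} and \ref{thm:main2} are necessary. In \S\ref{s:construct} we prove
a general result, Theorem \ref{thm:general}, which shows that a finite group can
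impose arbitrary equations of the form $f=q\varphi$, where $q$ is a power of $p$
and $\varphi$ is a new variable. In \S\ref{s:ci} we show that for large $q$ these
are equivalent to the equations $f=0$, and we deduce Theorem \ref{thm:main1}.
Theorem \ref{thm:main2} is proved in \S\ref{s:flat}, using a result on congruent
lattices whose proof is in \S\ref{s:appendix}. Theorem \ref{thm:main3} is proved in
\S\ref{s:examples}.

\section{Deformation rings}
\label{s:def}

A \emph{lift} of $V$ over $A\in\cat$ is an $A\Gamma$-module $U$, free over $A$,
with an identification $k\otimes_AU\cong V$. Let $\Def_V(A)$ be the set of
isomorphism classes of lifts. The ring $R(\Gamma,V)$ is a hull of this functor
\cite{mazur,sch}. This means that $\Hom(R(\Gamma,V),-)\to\Def_V$ is smooth, and
bijective on the dual numbers $k[\epsilon]$. The ring is \emph{universal} if this
map is always bijective. Note that a lift over $k[\epsilon]$ which is isomorphic to
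$k[\epsilon]\otimes V$ as a module is trivial as a lift.

The first part of the following lemma is known \cite{hamann}.

\begin{lemma}
\label{lem:cancel}
If $R[[t]]\cong R'[[t']]$ in $\cat$, then $R\cong R'$. If $R[[t]]$ is
algebraizable, so is $R$.
\end{lemma}

\begin{proof}
The derivations $\partial/\partial t$ and $\partial/\partial t'$ give nonzero
linear forms on the space $\gm/(\gm^2,p)$ of $R[[t]]$. Choose $\ell\in\gm$ on which
neither vanishes. Then $R\cong R[[t]]/(\ell)\cong R'$. If $R[[t]]$ is
algebraizable, $\ell$ can be taken to be a polynomial.
\end{proof}

\begin{lemma}
\label{lem:slice}
Let a smooth group scheme $\cG$ act on an affine scheme $Z$ of finite type over
$W$, and let $\bar z\in Z(k)$. For Artinian $A\in\cat$, let $\hat Z(A)$ be the set
of points of $Z(A)$ reducing to $\bar z$. Suppose that each $z\in\hat Z(A)$
determines, up to isomorphism and compatibly with base change, an $A\Gamma$-module
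$U(z)$ which is free of finite rank over $A$. Put $V=U(\bar z)$, and assume:
\begin{enumerate}
\item[(a)] every lift of $V$ over $A$ is isomorphic as a module to some $U(z)$;
\item[(b)] $U(z)\cong U(z')$ if and only if $z'\in\cG(A)z$.
\end{enumerate}
Let $\mathfrak t$ be the image of $\mathrm{Lie}(\cG_k)$ in $\hat Z(k[\epsilon])$,
and let $j=\dim_k\mathfrak t$. Then
$$\hat\cO_{Z,\bar z}\cong R(\Gamma,V)[[t_1,\ldots,t_j]].$$
Suppose also that $\mathfrak t$ is the common kernel of the differentials of some
$y_i\in\hat\cO_{Z,\bar z}$ which take equal values at $\cG(A)$-conjugate points of
$\hat Z(A)$. Then $R(\Gamma,V)$ is universal.
\end{lemma}

\begin{proof}
Choose $\ell=(\ell_1,\ldots,\ell_j)$ in the maximal ideal of $\hat\cO_{Z,\bar z}$
with differentials restricting to a basis of $\mathfrak t^*$, and put
$S=\hat\cO_{Z,\bar z}/(\ell)$. Choose a smooth formal subscheme $\mathcal D$ of
$\cG$ through the identity whose tangent space maps isomorphically to
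$\mathfrak t$. By Hensel's lemma, for each $z\in\hat Z(A)$ there is a unique
$g\in\mathcal D(A)$ with $\ell(g^{-1}z)=0$. Hence
$\hat\cO_{Z,\bar z}\cong S[[t_1,\ldots,t_j]]$, and every $U(z)$ comes from a point
of $S$.

Put $R=R(\Gamma,V)$ and let $n\ge2$. Suppose $z\in\hat Z(k[\epsilon])$ and $U(z)$
is trivial. Then $z=g\bar z$ by (b), and the reduction $\bar g$ fixes $\bar z$, so
$z=g\bar g^{-1}\bar z\in\mathfrak t$. It follows that a morphism $R\to S/\gm_S^n$
classifying the tautological module is injective on tangent spaces, and hence
surjective. By (a), the versal lift over $R/\gm_R^n$ comes, as a module, from a
morphism $S\to R/\gm_R^n$. This is also surjective, because nonzero tangent vectors
of $R$ give nontrivial modules. So the finite rings $R/\gm_R^n$ and $S/\gm_S^n$ are
isomorphic for all $n$, and $R\cong S$ by compactness.

Under the last hypothesis the $y_i$ generate $S$ topologically, so distinct points
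of $S$ give non-isomorphic modules. Thus $\#\Def_V(A)\ge\#\Hom(R,A)$, and the
surjection $\Hom(R,A)\to\Def_V(A)$ is bijective.
\end{proof}

For a finite group $\Gamma$, a representation $V$ on $k^d$, and $h\ge0$, we put
\begin{equation}
\label{eq:X}
\cX=\Hom(\Gamma,\GL_d)\times\mathbb A^h_W,\qquad S=\hat\cO_{\cX,(V,0)}.
\end{equation}
The map $\Hom(S,-)\to\Def_V$ is smooth. So $S$ is a power series ring over
$R(\Gamma,V)$, in $d^2-\dim_k\End_{k\Gamma}(V)+h$ variables. The group
$\GL_d\times\mathbb G_a^h$ acts on $\cX$ by conjugation and translation. The higher
cohomology of $\Gamma$ vanishes in characteristic $0$. Therefore $\cX[1/p]$ is
smooth, and the Lie algebra of this group generates its tangent bundle. If $U$ is
the tautological representation, the kernel of this surjection is
$\End_\Gamma(U)$.

\begin{lemma}
\label{lem:necessary}
If $R\in\cat$ is stably isomorphic to $R(\Gamma,V)$ or to $R(\Gamma,V)^\fl$, then
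$R$ satisfies conditions (1)--(3) of Theorem \ref{thm:main2}.
\end{lemma}

\begin{proof}
The rings $S$ and $S^\fl$ are algebraizable, $S[1/p]$ is regular by excellence, and
$[\Omega_S]=d^2+h-\langle U[1/p]\rangle$. Conditions (1)--(3) hold for a ring $R$
if and only if they hold for $R[[t]]$. For (1) this is Lemma \ref{lem:cancel}. For
(2) use that $R\to R[[t]]$ is a faithfully flat regular homomorphism. For (3) pull
back along $R\to R[[t]]\to R$.
\end{proof}

\section{A construction of deformation rings}
\label{s:construct}

Call a finite group \emph{$p$-perfect} if it has no quotient of order $p$. Let
$\cX$ and $S$ be as in (\ref{eq:X}), and let $q\ge p^4$ be a power of $p$. Let
$f_1,\ldots,f_s\in\cO(\cX)$ vanish at $(V,0)$, and let $(g_{li})$ be a matrix over
$\cO(\cX)$ with $s$ columns. Define
\begin{equation}
\label{eq:Sq}
S_q=S[[\varphi_1,\ldots,\varphi_s]]\Big/
\Big(qy_1,\ldots,qy_s,\ \sum_ig_{li}y_i\ \text{ for all }l\Big),
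\qquad y_i=f_i-q\varphi_i .
\end{equation}

\begin{thm}
\label{thm:general}
Suppose $\Gamma$ is $p$-perfect. There is a representation $V'$ of a finite group
$\Gamma'$ over $k$ with the following properties.
\begin{enumerate}
\item[(i)] $R(\Gamma',V')^\fl$ is stably isomorphic to $S_q^\fl$.
\item[(ii)] Suppose $\Gamma=1$ and $d=1$, so that $\cX=\mathbb A^h$. Let $r$ be the
rank over $k$ of the Jacobian matrix of the $f_i$ at the origin. Then
$S_q\cong R(\Gamma',V')[[t_1,\ldots,t_r]]$. If $r=s=h$, then $R(\Gamma',V')$ is
universal.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section, in which $A\in\cat$ is always
Artinian. We begin with some auxiliary groups. Let $\Aff_q=\F_q\rtimes\F_q^*$ be
the affine group of the line. Part (1) below is due to Quillen \cite{quillen}.

\begin{lemma}
\label{lem:aux}
\begin{enumerate}
\item $H^i(\Aff_q,\F_p)=0$ for $1\le i\le3$.
\item There is a group $C$ of order prime to $p$ and a $\Z_pC$-lattice $\sigma_0$
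of rank $>1$ whose reduction is absolutely irreducible.
\item There is a $p$-perfect group $H_0$ with $C$ as a direct factor, and a
$\Z_pH_0$-lattice $\tau_0$, such that $\tau_0^C=0$ and
$\Hom_{H_0}(\tau_0\otimes\tau_0,\tau_0/p\tau_0)=0$, and such that
$$H^0(H_0,M\otimes\End\,\tau_0)=M,\qquad H^1(H_0,M\otimes\End\,\tau_0)=0$$
for every finite $\Z_p$-module $M$ with trivial action.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $H^i(\F_q,\overline\F_p)$ is spanned by products of at most $i$
eigenvectors for $\F_q^*$ with characters $\lambda\mapsto\lambda^{-p^j}$. A
nonempty sum of fewer than $\log_pq$ powers of $p$ is not divisible by $q-1$. This
gives (1).

For odd $p$, let $C=H_0$ be dihedral of order $8$, and let $\sigma_0=\tau_0$ be its
standard lattice of rank $2$. The centre acts by $-1$, and (2) and (3) follow.

Let $p=2$. Since $\sqrt{-7}\in\Z_2$, an irreducible character of degree $3$ of
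$\GL_3(\F_2)$ is afforded by a $\Z_2$-lattice $\tau_1$. Its restriction $\sigma_0$
to the subgroup $C$ of order $21$ satisfies (2). We have
$\End\,\tau_1=\Z_2\oplus\mathrm{St}$, where the Steinberg lattice $\mathrm{St}$ is
projective with simple reduction of dimension $8$. In particular $\tau_1$ has no
nonzero homomorphism to $\End(\tau_1/2\tau_1)$. So $H_0=C\times\GL_3(\F_2)$ and
$\tau_0=\sigma_0\boxtimes\tau_1$ satisfy (3).
\end{proof}

\subsection{Splitting modules}
The next lemma adjoins to a representation a solution of a system of linear
equations. The module $U_v$ is a variant of the splitting module of a $2$-cocycle
used in class field theory.

\begin{lemma}
\label{lem:glue}
Let $\Gamma_1$ be $p$-perfect, and let $\theta\colon N\to N'$ be a homomorphism of
finitely generated $W\Gamma_1$-modules with finite kernel and cokernel. For a
$W\Gamma_1$-module $U$ put
$$\cH(U)=\Hom_{W\Gamma_1}(N,U)/\Hom_{W\Gamma_1}(N',U)\theta .$$
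Let $V_1$ be a representation of $\Gamma_1$ over $k$ with
$\Ext^1_{W\Gamma_1}(N',V_1)=0$, and let $0\ne\bar v\in\cH(V_1)$. Then there is a
finite group $\Gamma'$ such that each lift $(U,v)$ of $(V_1,\bar v)$ over $A$, with
$v\in\cH(U)$, determines an $A\Gamma'$-module $U_v$. This module is free over $A$
and compatible with base change, and:
\begin{enumerate}
\item every lift of $(V_1)_{\bar v}$ is isomorphic as a module to some $U_v$;
\item $U_v\cong U'_{v'}$ if and only if some isomorphism of $A\Gamma_1$-modules
$U\to U'$ carries $v$ to $v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first write $\cH(U)$ as an Ext group. Let $q'\ge p^4$ be a power of $p$ which
kills the torsion of $N$. Replace $\Gamma_1$ by $\Gamma_1\times\Aff_{q'}$, with the
new factor acting trivially on $N$, $N'$ and $V_1$. Since that factor is
$p$-perfect, this changes neither the lifts of $V_1$ nor the hypotheses. Let $I_0$
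be the kernel of the augmentation of the permutation module $W[\F_{q'}]$. The sum
of the basis vectors is an invariant element $\mathbf 1$ of $I_0/q'I_0$, and it
spans a direct summand over $W/q'W$. So we get an exact sequence
$$0\to N\xrightarrow{(\theta,\,\otimes\mathbf 1)}N'\oplus(N/q'N\otimes I_0)
\to K\to0$$
with $K$ finite. Let $U$ be a lift of $V_1$. Lemma \ref{lem:aux}(1) gives
$H^i(\Aff_{q'},I_0^*\otimes U)=0$ for $i\le1$. Hence
$\Ext^i(N/q'N\otimes I_0,U)=0$ for $i\le 1$. Also $\Ext^1(N',U)=0$ by d\'evissage.
Therefore $\cH(U)=\Ext^1_{W\Gamma_1}(K,U)$.

Put $H=H_0\times k^*$ and $\tau=W\otimes\tau_0$, where $k^*$ acts through the
Teichm\"uller character. Define
$$K'=K\otimes_W\tau,\qquad \Gamma'=K'\rtimes(\Gamma_1\times H).$$
The group $\Gamma'$ is $p$-perfect, since the $C$-coinvariants of $K'$ vanish. We
claim that, naturally in $U$,
\begin{equation}
\label{eq:H2}
H^2(\Gamma',U\otimes_W\tau)=\cH(U).
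\end{equation}
Consider the spectral sequence
$$E_2^{i,j}=\Ext^i_{W[\Gamma_1\times H]}(H_j(K',W),U\otimes\tau)
\Rightarrow H^{i+j}(\Gamma',U\otimes\tau).$$
The row $j=0$ vanishes because $\tau^C=0$. The term $E_2^{0,2}$ vanishes by Lemma
\ref{lem:aux}(3), since $H_2(K',\Z)=\Lambda^2K'$ is a quotient of a sum of copies
of $\tau_0\otimes\tau_0$ as an $H_0$-module. So $H^2=E_2^{1,1}$. Now
$H_1(K',W)=W\otimes_{\Z_p}K'$ is the sum of the Frobenius twists of $K'$, and $k^*$
acts on these through distinct characters. Thus
$$E_2^{1,1}=\Ext^1_{W[\Gamma_1\times H]}(K,U\otimes\End\,\tau)
=\Ext^1_{W\Gamma_1}(K,U),$$
again by Lemma \ref{lem:aux}(3). This proves (\ref{eq:H2}).

Let $I$ be the kernel of the augmentation of the projective module $W[\Gamma'/C]$,
and put $I_A=A\otimes I$. Then
$\Ext^1_{A\Gamma'}(I_A,U\otimes\tau)=H^2(\Gamma',U\otimes\tau)$. We define $U_v$ to
be the extension
$$0\to U\otimes\tau\to U_v\to I_A\to0$$
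with class $v$.

We prove (1). The module $k[\Gamma'/C]$ is projective and injective. Hence
$$\Ext^1_{k\Gamma'}(V_1\otimes\tau,I_k)=0,\qquad
\Ext^1_{k\Gamma'}(I_k,I_k)=H^1(\Gamma',k)=0,$$
where the first equality uses $\Hom_{\Gamma'}(V_1\otimes\tau,k)=0$. The first group
contains the obstructions to lifting the submodule $V_1\otimes\tau$ along small
extensions. The second shows that $I_A$ is the only lift of $I_k$. So any lift of
$(V_1)_{\bar v}$ is an extension of $I_A$ by a lift of $V_1\otimes\tau$. By Lemma
\ref{lem:aux}(3), the latter lift is a sum of copies of $A\otimes\tau$ as an
$H$-module, and so it has the form $U\otimes\tau$ as a module for
$\Gamma_1\times H$. The group $K'$ acts trivially on it, by induction on the length
of $A$, because $\Hom_{H_0}(K',\End(V_1\otimes\tau))=0$. This proves (1).

We prove (2). By Frobenius reciprocity
$\Hom_{A\Gamma'}(U\otimes\tau,A[\Gamma'/C])=0$. So an isomorphism $U_v\to U'_{v'}$
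restricts to an isomorphism $\beta\otimes1\colon U\otimes\tau\to U'\otimes\tau$,
and it induces an automorphism of $I_A$. Since $H^1(C,A)=0$, this automorphism
extends to an endomorphism of $A[\Gamma'/C]$, which induces a scalar $\lambda$ on
$A$. Then $\beta(v)=\lambda v'$. The scalar $\lambda$ is a unit because
$\bar v\ne0$, and $\lambda^{-1}\beta$ carries $v$ to $v'$. The converse is clear.
\end{proof}

\subsection{Bilinear equations}
Let $G$ be a $p$-perfect group. Put $D=\Aff_q^G$ and $\Gamma_1=D\rtimes G$. This
wreath product is $p$-perfect, and it acts transitively on $G\times\F_q$. Let
$P=W[G\times\F_q]$, and let $\delta\in P$ be the point $(1,0)$. Let
$\varepsilon\colon P\to WG$ be induced by the projection, and let
$\nu\colon WG\to P$ send $g$ to the sum of its fibre. Then $\varepsilon\nu=q$. Put
$$J=\ker\varepsilon,\qquad \pi=q-\nu\varepsilon\colon P\to J.$$
For an $AG$-module $Y$ which is free of finite rank over $A$, and for $x\in Y$,
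define
$$M(Y,x)=\big(Y\oplus(A\otimes P)\big)/\langle\nu(g)-gx: g\in G\rangle .$$
This is an $A\Gamma_1$-module which is free over $A$.

\begin{lemma}
\label{lem:wreath}
Let $M=M(Y,x)$, and take $\Hom$ and $\Ext$ over $W\Gamma_1$.
\begin{enumerate}
\item We have $\Hom(WG,M)=Y$, $\Hom(P,M)=Y\oplus A$ and $\Hom(J,M)=A$. Here
$(a,c)\in Y\oplus A$ sends $\delta$ to $a+c\delta$, and $b\in A$ is the restriction
of $(0,b)$ to $J$. Moreover
$$a\circ\varepsilon=(a,0),\qquad (a,c)\circ\nu=qa+cx,\qquad b\circ\pi=(-bx,qb).$$
\item $\Ext^1(J\oplus WG,M)=0$.
\item If $(\bar Y,\bar x)$ is a pair over $k$, every lift of $M(\bar Y,\bar x)$ is
isomorphic, as a lift, to $M(Y,x)$ for some lift $(Y,x)$ of $(\bar Y,\bar x)$.
\item The isomorphisms $M(Y,x)\to M(Y',x')$ are the maps
$$y\mapsto\lambda\beta(y),\qquad \delta\mapsto\lambda(\delta-\beta(u)),$$
where $\lambda\in A^*$, $u\in Y$, and $\beta\colon Y\to Y'$ is an isomorphism with
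$x'=\beta(x+qu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_0\subset D$ be the stabilizer of $\delta$. The groups $D$ and $D_0$, and
their point stabilizers in $G\times\F_q$, are products of copies of $\Aff_q$ with
groups of order prime to $p$. By Lemma \ref{lem:aux}(1), their cohomology with
coefficients in a finite trivial $\Z_p$-module vanishes in degrees $1$ to $3$. Put
$L=(A\otimes P)/\nu(AG)$, so that $M/Y=L$. Shapiro's lemma gives $H^i(D,L)=0$ for
$i\le2$, $L^{D_0}=A\delta$ and $H^1(D_0,L)=0$. Hence
$$M^D=Y,\quad M^{D_0}=Y\oplus A\delta,\quad H^1(D,M)=H^2(D,M)=H^1(D_0,M)=0.$$
Parts (1) and (2) follow on applying $\Hom(-,M)$ to $0\to J\to P\to WG\to0$. Part
(4) follows from the description of $M^D$ and $M^{D_0}$.

Let $M'$ be a lift of $M(\bar Y,\bar x)$. By the vanishing of $H^1$, the functors
$(M'\otimes_A-)^D$ and $(M'\otimes_A-)^{D_0}$ are exact on finite $A$-modules. So
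$Y=M'^D$ is a lift of $\bar Y$, and $\delta$ lifts to a vector fixed by $D_0$. This
vector defines a map $P\to M'$. Let $x\in Y$ be the image of $\nu(1)$. The
resulting map $M(Y,x)\to M'$ reduces to the identity, which proves (3).
\end{proof}

Fix an idempotent $e\in WG$, finite sets $\cW$ and $\cW'$, and matrices $\alpha$,
$\alpha'$, $\alpha''$ with entries in $eWG$. The columns of $\alpha$ are indexed by
$\cW$, and those of $\alpha'$ and $\alpha''$ by $\cW'$. The matrices $\alpha$ and
$\alpha'$ have the same number of rows. For $c\in A^\cW$ and $x\in Y$ write
$cx=(c_wx)_w\in Y^\cW$.

Let $Z$ be the affine $W$-scheme of tuples $(Y,x,c,b,\phi)$, where $Y$ is a
representation of $G$ on $A^m$, $x\in Y$, $c\in A^\cW$, $b\in A^{\cW'}$, and $\phi$
is a column with entries in $eY$, subject to
\begin{equation}
\label{eq:Z}
\alpha(cx)+\alpha'(bx)=q\phi,\qquad\alpha''(bx)=0,\qquad qb=0.
\end{equation}
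The group
$\cG=(\mathbb G_a^\cW\times\mathbb G_a^m)\rtimes(\GL_m\times\GL_1)$ acts on $Z$ by
\begin{align*}
(\gamma,u)\cdot(Y,x,c,b,\phi)&=
\big(Y,\;x+qu,\;c+q\gamma,\;b,\;\phi+\alpha(\gamma x+cu+q\gamma u)\big),\\
(\beta,\lambda)\cdot(Y,x,c,b,\phi)&=
\big(\beta Y\beta^{-1},\;\beta x,\;\lambda c,\;\lambda b,\;\lambda\beta\phi\big).
\end{align*}

\begin{lemma}
\label{lem:bilinear}
Let $\bar z=(\bar Y,\bar x,\bar c,\bar b,\bar\phi)\in Z(k)$ with $\bar c\ne0$. There
are a finite group $\Gamma'$ and $A\Gamma'$-modules $U(z)$ which satisfy (a) and
(b) of Lemma \ref{lem:slice}.
\end{lemma}

\begin{proof}
Define a finitely generated $W\Gamma_1$-module $N$ by the following presentation. A
homomorphism from $N$ to a module $M$ consists of families
$$\xi\in\Hom(P,M)^\cW,\qquad b\in\Hom(J,M)^{\cW'},\qquad
\zeta\in\Hom(WG,M)^{\cW'}$$
and a column $\phi_0$ with entries in $\Hom(WGe,M)=eM^D$, subject to
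$$\zeta\circ\varepsilon+b\circ\pi=0,\qquad
\alpha(\xi\circ\nu)+\alpha'(\zeta)=q\phi_0,\qquad\alpha''(\zeta)=0.$$
Let $N'=(J\oplus WG)^\cW$. Define $\theta\colon N\to N'$ by requiring that
composition with $\theta$ send $(\gamma,\mu)\in\Hom(N',M)$ to
$$\xi=\gamma\circ\pi+\mu\circ\varepsilon,\qquad b=0,\qquad \zeta=0,\qquad
\phi_0=\alpha(\mu).$$
The relations hold because $\pi\nu=0$ and $\varepsilon\nu=q$. The map
$(\pi,\varepsilon)\colon P\to J\oplus WG$ becomes an isomorphism on inverting $p$.
So if $p$ is invertible on $M$, the relations force $b=\zeta=0$ and determine
$\phi_0$. Thus $\theta[1/p]$ is an isomorphism.

Now take $M=M(Y,x)$, write $\xi_w=(a_w,c_w)$, and put $\phi=\phi_0-\alpha(a)$. By
Lemma \ref{lem:wreath}(1), the relations say that $\zeta=bx$ and that (\ref{eq:Z})
holds, while $a$ is arbitrary. The element $(\gamma,\mu)\theta$ has
$a=\mu-\gamma x$, $c=q\gamma$, $b=0$ and $\phi=\alpha(\gamma x)$. Hence $\cH(M)$ is
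the group of solutions $(c,b,\phi)$ of (\ref{eq:Z}) modulo those of the form
$(q\gamma,0,\alpha(\gamma x))$.

So each $z\in\hat Z(A)$ gives a pair $(M(Y,x),v)$, and $\bar v\ne0$ because
$\bar c\ne0$. By Lemma \ref{lem:wreath}(2) we may apply Lemma \ref{lem:glue}, and
we put $U(z)=M(Y,x)_v$. Condition (a) follows from Lemmas \ref{lem:glue}(1) and
\ref{lem:wreath}(3). The isomorphism in Lemma \ref{lem:wreath}(4) sends $(a,c)$ to
$(\lambda\beta(a-cu),\lambda c)$. It therefore sends $(c,b,\phi)$ to
$(\lambda c,\lambda b,\lambda\beta(\phi+\alpha(cu)))$. Together with Lemma
\ref{lem:glue}(2) this gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Let $T$ be a direct power of $C$, and let $\sigma$ be the corresponding outer
tensor power of $W\otimes\sigma_0$. Choose it of rank $n>d$ with $d(n-d)\ge h$. We
may adjoin a coordinate to $\mathbb A^h$, take it as a new function $f_{s+1}$, and
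impose $y_{s+1}=0$. This adjoins one variable to $S_q$ and increases $h$, $s$ and
$r$ by one. By Lemma \ref{lem:cancel} we may therefore assume that $h=d(n-d)$.

Put $G=\Gamma\times T$ and $m=dn$. The algebra $\End_W\sigma=\M_n(W)$ is a direct
factor of $WT$. Let $e_{ij}$ be its matrix units, and let $e=e_{11}$. For $x\in Y$
put $x_i=e_{1i}x\in eY$. Let $\xi$ range over the expressions $gx_i$ with
$1\ne g\in\Gamma$ and $i\le d$, and the expressions $x_i$ with $d<i\le n$. Suppose
that $Y=U\otimes\sigma$ for a representation $U$ of $\Gamma$ on $A^d$, and that
$x_1,\ldots,x_d$ is the standard basis of $eY=U$. Then $(Y,x)$ is the same thing as
a point of $\cX$. Writing $\xi=\sum_{j\le d}\xi^jx_j$, we see that the coefficients
$\xi^j$ generate the algebra $\cO(\cX)$.

Let $\cW$ be the set of words of length at most $L$ in the letters $\xi^j$. We
choose $L\ge1$ so large that we can write $f_i=\sum_wf_{iw}w$ and
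$g_{li}=\sum_wg_{liw}w$ with coefficients in $W$. Put
$\cW'=\{1,\ldots,s\}\times\cW$. We take for (\ref{eq:Z}) the equation $qb=0$
together with
\begin{align}
\label{eq:e1}
\sum_jc_{\xi^jw}x_j-c_w\xi&=q\phi_{\xi,w},&
\sum_jb_{i,\xi^jw}x_j-b_{i,w}\xi&=0,\\
\label{eq:e2}
\Big(\sum_wf_{iw}c_w-b_{i,\emptyset}\Big)x_1&=q\phi_i,&
\Big(\sum_{i,w}g_{liw}b_{i,w}\Big)x_1&=0.
\end{align}
In (\ref{eq:e1}) the word $w$ has length less than $L$. Let $\bar z$ be the point
where $(Y,x)$ corresponds to $(V,0)\in\cX(k)$, where $c_w$ is the value of $w$ at
$(V,0)$, and where $b=0$ and $\phi=0$. Then $\bar c_\emptyset=1$. Lemmas
\ref{lem:bilinear} and \ref{lem:slice} give $\Gamma'$ and $V'$ such that
$\hat\cO_{Z,\bar z}$ is a power series ring over $R(\Gamma',V')$ in
$\dim\mathfrak t$ variables.

We now compute $\hat\cO_{Z,\bar z}$. Let $Z'\subset Z$ be the closed subscheme on
which $T$ acts in the standard way on $A^d\otimes\sigma$, the vectors
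$x_1,\ldots,x_d$ are the standard basis of $A^d$, and $c_\emptyset=1$. The order of
$T$ is prime to $p$, and its centralizer is $\GL_d$. So each point of $\hat Z(A)$
is moved into $Z'$ by a unique element of $\GL_m(A)\times A^*$ reducing to the
identity. Thus $\hat\cO_{Z,\bar z}$ is a power series ring over
$\hat\cO_{Z',\bar z}$ in $m^2+1$ variables.

On $Z'$ the equations (\ref{eq:e1}) say exactly that $c_w=w+q\delta_w$ and
$b_{i,w}=wy_i$. Here $y_i=b_{i,\emptyset}$, and the $\delta_w$ are the linear forms
in the coordinates $\phi_{\xi,w}^j$ given by $\delta_\emptyset=0$ and
$\delta_{\xi^jw}=\xi^j\delta_w+\phi_{\xi,w}^j$. Put
$\varphi_i=\phi_i^1-\sum_wf_{iw}\delta_w$. The remaining equations become
$$y_i=f_i-q\varphi_i,\qquad qy_i=0,\qquad\sum_ig_{li}y_i=0,\qquad
q\phi_i^j=0\quad(2\le j\le d).$$
So $\hat\cO_{Z',\bar z}$ is obtained from $S_q$ by adjoining the free variables
$\phi_{\xi,w}^j$ and the variables $\phi_i^j$ for $j\ge2$, the latter being killed
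by $q$. This proves (i).

Suppose $\Gamma=1$ and $d=1$. Then $\hat\cO_{Z',\bar z}$ is a power series ring
over $S_q$ in $\#\cW-1$ variables. Modulo $p$, the vector group in $\cG$ moves only
$\phi$, and it moves it by $\alpha(\gamma\bar x+\bar cu)$. The vector
$\alpha(\gamma\bar x)$ has $\phi_{\xi,w}=\gamma_{\xi w}$ and
$\phi_i=\sum_{w\ne\emptyset}f_{iw}\gamma_w$. The vector $\alpha(\bar cu)$ has
$\phi_{x_j,\emptyset}=-u_j$ for $2\le j\le n$, and its other entries are zero. These
vectors span a space of dimension $\#\cW-1+r$. Hence
$\dim\mathfrak t=(m^2+1)+(\#\cW-1)+r$, and Lemma \ref{lem:cancel} gives
$S_q\cong R(\Gamma',V')[[t_1,\ldots,t_r]]$.

Finally, the functions $b_{i,\emptyset}/c_\emptyset$ are $\cG$-invariant because
$qb=0$. On $Z'$ their differentials modulo $p$ are the $df_i$. If $r=s=h$, these
$h$ differentials are independent, and $\mathfrak t$ has codimension $h+s-r=h$. So
$R(\Gamma',V')$ is universal by Lemma \ref{lem:slice}. \qed

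\section{The inverse problem when $R^\fl$ is a complete intersection}
\label{s:ci}

We keep the notation of (\ref{eq:Sq}). The next lemma is a form of Tougeron's
implicit function theorem \cite{tougeron}.

\begin{lemma}
\label{lem:tube}
Let $\gf\subset S$ be the ideal generated by the $f_i$, and let $I\subset\gf$ be
generated by the elements $\sum_ig_{li}f_i$. Suppose that $I[1/p]=\gf[1/p]$, and
that $df_1,\ldots,df_s\in\Omega_S$ are linearly independent at every point of
$\Spec(S/\gf)[1/p]$. Then $S_q\cong(S/I)[[\eta_1,\ldots,\eta_s]]$ for all large
$q$.
\end{lemma}

\begin{proof}
Let $\partial f$ be the matrix of derivatives of the $f_i$ along the standard basis
of the Lie algebra of $\GL_d\times\mathbb G_a^h$. This Lie algebra generates the
tangent bundle of $\cX[1/p]$, so $\partial f$ has a right inverse over
$(S/\gf)[1/p]$. Hence there are an integer $a$ and a matrix $B$ over $S$ with
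$(\partial f)B=p^a+E$, where $E$ has entries in $\gf$. We may assume that
$p^a\gf\subset I$. Let $q=p^{a+b}$ with $b>a$.

Let $z\in\cX(S[[\eta]])$ be the tautological point. Let $z'$ be its translate by
the element of $\GL_d\times\mathbb G_a^h$ whose coordinates differ from those of
the identity by $p^bB\eta$. Taylor expansion gives
$$f(z')=f(z)+q\eta+p^bE\eta+p^{2b}Q$$
for a column $Q$ over $S[[\eta]]$. Define $S[[\varphi]]\to S[[\eta]]$ by
$z\mapsto z'$ and $\varphi\mapsto\eta+p^{b-a}Q$. Modulo $p$ this only renames the
variables, so it is surjective. It is then an isomorphism, since a surjective
endomorphism of a Noetherian ring is injective.

This isomorphism sends $y=f-q\varphi$ to $f+p^bE\eta$. Since $p^b\gf\subset pI$, it
sends $qy_i$ to $0$ and $\sum_ig_{li}y_i$ to $\sum_ig_{li}f_i$ modulo
$pIS[[\eta]]$. By Nakayama's lemma it carries the ideal in (\ref{eq:Sq}) onto
$IS[[\eta]]$.
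\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Clearly (ii) implies (iii), and (iii) implies (i) by Lemma \ref{lem:necessary}.

Assume (i). Write $R=S/I$ with $S=W[[x_1,\ldots,x_h]]$ and $I$ generated by
polynomials. Since completion is flat, the kernel $\gf$ of $S\to R^\fl$ is also
generated by polynomials. Choose a minimal generating set $f_1,\ldots,f_s$ among
them. It is a regular sequence, because $R^\fl$ is a complete intersection. After
multiplying the generators of $I$ by polynomials which are units in $S$, we can
write them as $\sum_ig_{li}f_i$ with polynomials $g_{li}$.

The ring $(S/\gf)[1/p]=R[1/p]$ is regular. So by the Jacobian criterion the
hypotheses of Lemma \ref{lem:tube} hold, with $\Gamma=1$ and $d=1$. That lemma and
Theorem \ref{thm:general}(ii) give
$$R[[\eta_1,\ldots,\eta_s]]\cong S_q\cong R(\Gamma',V')[[t_1,\ldots,t_r]].$$
The ring $R^\fl/pR^\fl$ has dimension $h-s$ and embedding dimension $h-r$, so
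$c=s-r$. Lemma \ref{lem:cancel} now gives (ii). If $R^\fl=W$, then $r=s=h$, and
$R(\Gamma',V')$ is universal.
\end{proof}

\begin{rem}
Dorobisz \cite{d2} proposed $W[p^{1/n}]$, $W[[x]]/(x^2-p^nx)$ and $W[[x]]/(p^nx)$ as
test cases for finite groups. By Theorem \ref{thm:main1}, the first two become
versal deformation rings after one variable is adjoined, and the third is a
universal deformation ring.
\end{rem}

\section{The inverse problem for flat quotients}
\label{s:flat}

In this section $R\in\cat$ has no $p$-torsion. The classes which generate $\gE(R)$
come from representations over $R[1/p]$, and we must replace these by
representations over $R$. The tool for this is the following result, proved in
\S\ref{s:appendix}. We write $(\ ,\ )$ for the inner product of characters.

\begin{thm}
\label{thm:congruent}
For each $N\ge1$ there are a finite group $\Delta$ and representations
$\rho_1,\rho_2\colon\Delta\to\GL_r(\Z_p)$ which are congruent modulo $p^N$, and
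such that the difference $\mu$ of their characters has the following properties.
The integer $(\mu,\mu)$ is odd, and every integer equals $(\mu,\chi)$ for the
character $\chi$ of some $\Z_p\Delta$-lattice.
\end{thm}

\begin{lemma}
\label{lem:K0}
Every element of $\gE(R)$ is congruent modulo $\Z$ to $\langle U[1/p]\rangle$ for a
representation $U$ of a $p$-perfect group on a nonzero free $R$-module.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of classes congruent modulo $\Z$ to some
$\langle U[1/p]\rangle$, where $U$ is a representation of any finite group on a
nonzero free $R$-module. Given $(\Gamma,U)$ and $(\Gamma',U')$, the representation
$(U\boxtimes\sigma_0)\oplus U'$ of $\Gamma\times C\times\Gamma'$ shows that
$\Sigma$ is closed under addition.

Let $E$ be the image of an idempotent endomorphism $\epsilon$ of the
$R[1/p]G$-module $(R[1/p]G)^m$. Choose $N$ such that $p^N\epsilon$ is integral, and
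apply Theorem \ref{thm:congruent}. The formula
$\rho_1\otimes\epsilon+\rho_2\otimes(1-\epsilon)$ defines an action of $\Delta$ on
$\Z_p^r\otimes(RG)^m$ which commutes with $G$. Add to this representation of
$\Delta\times G$ a summand $L\boxtimes RG$, where $L$ is a $\Z_p\Delta$-lattice.
After inverting $p$, the sum is virtually equal to
$$\mu\boxtimes E\;+\;(m\rho_2+L)\boxtimes R[1/p]G .$$
By varying $L$ and using the biadditivity of $\Hom$, we find that
\begin{equation}
\label{eq:Sigma}
n\langle E\rangle+j([E]+[E]^*)\in\Sigma\quad\text{ for all }j\in\Z.
\end{equation}
Here $n=(\mu,\mu)$ is an odd integer which depends on $E$.

We claim that $x+x^*\in\Sigma$ for all $x\in K_0(R[1/p])$. This ring is additively
generated by its ideal $\mathfrak n$ of classes of rank zero, together with the
classes of the direct factors of $R[1/p]$. If $G=1$ and $E$ is such a factor, then
$\langle E\rangle=[E]=[E]^*$, and (\ref{eq:Sigma}) gives $\pm[E]\in\Sigma$. The
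ideal $\mathfrak n$ is nilpotent, as $R[1/p]$ is Noetherian of finite dimension
\cite[Ch.~IX]{bass}. So we can treat $x\in\mathfrak n^i$ by descending induction on
$i\ge1$. Write $x=[E]-a$ with $a\in\Z$, and take $G=1$. Then
$\langle E\rangle=xx^*+a(x+x^*)+a^2$. So (\ref{eq:Sigma}) shows that $nxx^*$ and
$nxx^*+x+x^*$ lie in $\Sigma$. The inductive hypothesis, applied to $-nxx^*$, gives
$-2nxx^*\in\Sigma$. Adding these three classes proves the claim.

For any $G$ and $E$ the class $\langle E\rangle$ is self-dual, so its even
multiples lie in $\Sigma$. By (\ref{eq:Sigma}) an odd multiple does too. Hence
$\gE(R)\subset\Sigma$.

It remains to make the group $p$-perfect. Replacing $(\Gamma,U)$ by
$(\Gamma\times C,U\boxtimes\sigma_0)$, we may assume that $U^\Gamma=0$. Let
$\ell\ne p$ be an odd prime. Let $\Gamma^+$ be the smallest normal subgroup of
$p$-power index in $\Gamma^\ell\rtimes\Z/\ell$. It is $p$-perfect, it acts on
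$U^\ell$, and it contains $\Z/\ell$ and the elements $(g,g^{-1},1,\ldots,1)$.
Averaging over the subgroup generated by the latter elements projects
$U[1/p]^\ell$ onto its last $\ell-2$ summands. The cyclic shifts of this projection
generate an algebra containing the projections onto all summands. It follows that
$\End_{\Gamma^+}(U[1/p]^\ell)=\End_\Gamma(U[1/p])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The conditions are necessary by Lemma \ref{lem:necessary}. Assume that they hold,
and let $R$ be the completion of a finitely generated $W$-algebra $B$ at a maximal
ideal $\gm$. Then $B_\gm[1/p]$ is regular, so its module of differentials $\Omega$
is projective. By Lemma \ref{lem:K0} there are a $p$-perfect group $\Gamma$ and a
representation $U$ of $\Gamma$ on $R^d$ such that
$\Omega_R\oplus\End_\Gamma(U[1/p])$ is stably free.

We first make $U$ algebraic. The module $\Omega$ is the image of an idempotent
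matrix $e_0$ over $B_\gm[1/p]$. The module $\End_\Gamma(U[1/p])$ is the image of
the averaging operator $e_U$ on $\M_d(R[1/p])$. Stable freeness means that there
are matrices $X_1,X_2$ over $R[1/p]$ with $X_1X_2=e_0\oplus e_U\oplus1$ and
$X_2X_1=1$. On clearing powers of $p$, these equations and the multiplication table
of $\Gamma$ form a finite polynomial system over $B_\gm$ with a solution in $R$. By
Artin's approximation theorem \cite[Thm.~1.10]{artin}, such a system has a solution
in the henselization of $B_\gm$. After replacing $B$ by an \'etale neighbourhood of
$\gm$, we may thus assume that $U$ is defined over $B$, and that
$\Omega\oplus\End_\Gamma(U)$ is stably free over $B_\gm[1/p]$.

The representation $U$ and a set of algebra generators of $B$ lying in $\gm$ give a
closed embedding $\Spec B\to\cX$. Let $\cO$ be the local ring of $\cX$ at the image
of $\gm$, and let $\mathfrak a$ be the kernel of $\cO[1/p]\to B_\gm[1/p]$. The
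conormal module $\mathfrak a/\mathfrak a^2$ is projective, and its class is
$$d^2+h-[\End_\Gamma(U)]-[\Omega]\in\Z.$$
So it is stably free. Adjoining to $\mathbb A^h$ a coordinate which vanishes on
$\Spec B$ adds a free summand to it. We may therefore assume that it is free, with
a basis $f_1,\ldots,f_{s-1}\in\mathfrak a$.

Modulo these elements, $\mathfrak a$ equals its square. Hence it is generated
modulo them by some $\epsilon\in\mathfrak a$ whose image is idempotent. Following a
standard device, adjoin one more coordinate $t$ vanishing on $\Spec B$, and put
$f_s=\epsilon+(1-\epsilon)t$. Then $f_1,\ldots,f_s$ generate the new ideal
$(\mathfrak a,t)$, and they form a basis of its conormal module. After multiplying
them by units of the local ring and by powers of $p$, we may assume that they lie
in $\cO(\cX)$ and vanish in $B_\gm$.

Now $(S/\gf)^\fl=R$. Let $(g_{li})$ be the identity matrix. Lemma \ref{lem:tube}
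gives $S_q^\fl\cong R[[\eta_1,\ldots,\eta_s]]$ for large $q$, and Theorem
\ref{thm:general}(i) completes the proof.
\end{proof}

\section{Further examples}
\label{s:examples}

In this section we prove Theorem \ref{thm:main3}. Parts (a) and (c) use the
following specialization argument.

Let $B$ be a graded flat $W$-algebra generated by finitely many elements of degree
$1$, with $B_0=W$ and $B/pB$ a domain. Let $\ell\in B_m$ be nonzero modulo $p$. The
completion $R$ of $B/(\ell-p)$ at the origin is flat over $W$. Let $W'$ be the ring
of integers of a finite extension of $W[1/p]$ which contains $\varpi=p^{1/m}$.
Suppose that $O=W'\otimes B/(\ell-1)$ is smooth over $W'$, with geometrically
integral special fibre $Y$. Multiplication by $\varpi^i$ on $B_i$ identifies
$W'[1/p]\otimes B/(\ell-p)$ with $O[1/p]$, so $R[1/p]$ is regular. It also defines
a homomorphism from $R$ to the $p$-adic completion $\hat O$. The ring $\hat O$ is a
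regular domain, and $Y$ is a principal prime divisor on it. Hence
\begin{equation}
\label{eq:pic}
\Pic(\hat O[1/p])=\Pic(\hat O)=\Pic(Y).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main3}(a)}
The assertion about $R[[t]]$ is the case $c=1$ of Theorem \ref{thm:main1}. Suppose
that $R=R(\Gamma,V)$, with versal lift $\rho\colon\Gamma\to\GL_d(R)$. Put
$R_2=R\hat\otimes_WR$, let $\rho_1,\rho_2$ be the two pullbacks of $\rho$, and let
$\mathfrak d=(x_1-x_2,y_1-y_2)$ be the ideal of the diagonal. Define
$$\partial\colon\M_d(R_2)\to\bigoplus_{g\in\Gamma}\M_d(R_2),\qquad
X\mapsto(\rho_2(g)X-X\rho_1(g))_g .$$
Let $F\subset\M_d(R_2)$ be a free summand lifting a complement of
$\End_{k\Gamma}(V)$. Then $\partial|_F$ is split injective. Let $Q$ be its
cokernel, which is free, and let $v\in Q$ be the class of $\partial(1)$.

The coordinates of $v$ lie in $\mathfrak d$. Take a nonzero tangent vector of $R$,
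and map $R_2\to k[\epsilon]$ by the residue map on the first factor and by this
vector on the second. Then $v$ maps to $\epsilon$ times the class of the
corresponding cocycle modulo coboundaries. This class is nonzero by versality. So
the coordinates of $v$ generate $\mathfrak d$, by Nakayama's lemma.

Take $B=W[x,y]$ and $\ell=x^m+y^m$, so that $Y$ is an affine Fermat curve. Choose
$W'$ so that $W'[1/p]$ is a splitting field for $\Gamma$. Extend scalars from $R_2$
to the domain $\Lambda=(\hat O\hat\otimes_{W'}\hat O)[1/p]$. Over $\Lambda$ the
kernel and image of $\partial$ are direct summands. So
$\mathcal L=\mathrm{im}(\partial)/\partial F$ is a direct summand of
$Q\otimes\Lambda$ which contains $v$. On the diagonal, the rank of $\partial$ is
the dimension of the generic fibre of the framed deformation ring, which is
$1+\mathrm{rank}\,F$. Hence $\mathcal L$ has rank one, and
$$\mathfrak d\Lambda\cong\mathcal L^{-1}\cong\det(\ker\partial).$$
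Now $\ker\partial=\bigoplus_\chi E_\chi^*\boxtimes E_\chi$, where $E_\chi$ is the
multiplicity module over $\hat O[1/p]$ of the irreducible character $\chi$ in
$\rho$. So its determinant is an external product of line bundles.

By (\ref{eq:pic}) and its analogue for $Y\times Y$, the class of the diagonal in
$\Pic(Y\times Y)$ is an external product. Therefore all points of $Y$ over $\bar k$
are linearly equivalent. The Picard group of the projective Fermat curve over
$\bar k$ is then finitely generated. This is impossible, as its genus is positive.
\qed

\subsection{Proof of Theorem \ref{thm:main3}(b)}
The obstruction here is that $V$ can also be deformed over noncommutative rings.
This gives $\cX[1/p]$ a smooth noncommutative thickening in the sense of Kapranov
\cite{kapranov}, and the thickening extends over $W$.

Let $B$ be the subring of $W[u_0,\ldots,u_5]$ generated by the quadratic monomials.
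It is Gorenstein because the number of variables is even. Put $x_i=u_0u_i$ and
$z_{ij}=u_iu_j$ for $1\le i,j\le5$. For $a\ge1$ let $R_a$ be the completion of
$B/(u_0^2-p^a)$ at the origin. This is a flat Gorenstein ring in which
\begin{equation}
\label{eq:veronese}
x_ix_j-p^az_{ij}=0,\qquad z_{ij}z_{lm}-z_{il}z_{jm}=0 .
\end{equation}
On inverting $p$, the ring $B/(u_0^2-p^a)$ becomes a polynomial ring in the $x_i$.
So $R_a$ satisfies the conditions of Theorem \ref{thm:main2}. We show that for
large $a$ it is stably isomorphic to no $R(\Gamma,V)$.

Suppose that $S\cong R_a[[t]]$ for a ring $S$ as in (\ref{eq:X}) and a finite set
of variables $t$. Let $\mathcal B$ be the associative $W$-algebra whose
homomorphisms to any associative $W$-algebra $\Lambda$ are the elements of
$\Hom(\Gamma,\GL_d(\Lambda))\times\Lambda^h$. Its largest commutative quotient is
$\cO(\cX)$. Let $\mathfrak p=(x,z,t)\subset S$, and let $\mathfrak b$ be the kernel
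of $\mathcal B\to S/\mathfrak p=W$. The largest commutative quotient of
$\mathcal B/\mathfrak b^5$ is $S/\mathfrak p^5$, and
$\mathfrak b/\mathfrak b^2=\mathfrak p/\mathfrak p^2$. Lift the $x_i$, the
$z_{ij}=z_{ji}$ and the $t$ to $\mathfrak b/\mathfrak b^5$. These lifts generate
$\mathcal B/\mathfrak b^5$. Each left side in (\ref{eq:veronese}) is then a
$W$-linear combination of commutators of two generators and of monomials of length
at least $3$ in the generators.

Let $\Phi$ be the free associative $W[1/p]$-algebra on $e_1,\ldots,e_5$, modulo the
terms of degree at least $5$. There is a homomorphism
$\mathcal B/\mathfrak b^5\to\Phi$ with $x_i\mapsto e_i$ and $t\mapsto0$. Indeed, we
can construct it one degree at a time. A lift to the next degree exists because
$H^2(\Gamma,-)$ vanishes in characteristic $0$. The lift may be altered by any
linear map from $\mathfrak b/\mathfrak b^2$ to the new graded piece, and the $x_i$
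and $t$ form a basis of $(\mathfrak b/\mathfrak b^2)[1/p]$.

By the first relation in (\ref{eq:veronese}), the image of $z_{ij}$ is
$p^{-a}Z_{ij}$ plus terms of degree at least $3$. Here $Z_{ij}$ is a quadratic
tensor over $W$ whose commutative image is $e_ie_j$. A monomial of length at least
$3$ therefore has a degree $4$ part with coefficients in $p^{-a}W$. Let $\tr$ be
the map from words to cyclic words, which kills commutators. The second relation in
(\ref{eq:veronese}) gives
$$\tr(Z_{ij}Z_{lm})\equiv\tr(Z_{il}Z_{jm})\pmod{p^a}.$$
Suppose these congruences can be solved for infinitely many $a$. By compactness
they then have an exact solution. Extending it bilinearly to the span $E$ of the
$e_i$ over $W[1/p]$, we obtain
\begin{equation}
\label{eq:trace}
\tr\big(Z(u,u)Z(v,v)\big)=\tr\big(Z(u,v)^2\big),\qquad
Z(u,v)=\tfrac12(uv+vu)+c(u,v),
\end{equation}
where $c$ is a symmetric bilinear map from $E$ to skew tensors. The part of
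(\ref{eq:trace}) which is odd under reversal of words reads
\begin{equation}
\label{eq:odd}
\tr\big(u^2c(v,v)+v^2c(u,u)-(uv+vu)c(u,v)\big)=0.
\end{equation}

Now let $e_1,\ldots,e_5$ be any basis of $E$, and take $u=e_1$ and $v=e_2$. For
distinct $i,j\ge3$, the coefficient of $e_2e_2e_ie_j$ in (\ref{eq:odd}) shows that
$c(u,u)_{ij}=0$. Permuting $e_2,\ldots,e_5$ gives the same for all $i,j\ge2$. Thus
$u\wedge c(u,u)=0$ for every $u$. Polarizing gives
$v\wedge c(u,u)+2u\wedge c(u,v)=0$, and so $c(u,u)_{1i}=2c(u,v)_{2i}$ for $i\ge3$.
On the other hand, the coefficient of $e_2e_2e_1e_i$ in (\ref{eq:odd}) gives
$c(u,u)_{1i}=-c(u,v)_{2i}$. Hence $c(u,u)_{1i}=0$ for $i\ge3$, and by permuting
again for $i\ge2$. So $c=0$. But then (\ref{eq:trace}) says that
$\tr(uuvv)=\tr(uvuv)$, which is false. \qed

\subsection{Proof of Theorem \ref{thm:main3}(c)}
Let $B$ be the coordinate ring of the $2\times3$ matrices $(x_{ij})$ of rank at
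most one, and let $\ell=x_{11}+x_{22}$. The resulting ring $R$ is flat and
algebraizable, and $R[1/p]$ is regular. The variety $Y$ is the complement of an
irreducible divisor of type $(1,1)$ in $\mathbb P^1\times\mathbb P^2$. Under
(\ref{eq:pic}), $\det\Omega_R$ maps to the canonical class $(-2,-3)$, which has
infinite order in $\Pic(Y)=\Z^2/\Z(1,1)$. So $[\Omega_R]$ is not self-dual. By
(\ref{eq:sandwich}), condition (3) of Theorem \ref{thm:main2} fails. \qed

\begin{rem}
\label{rem:notfree}
Take instead the $3\times3$ matrices $x$ of rank at most one, with $\ell$ the
trace. Over $R[1/p]$ the matrix $x/p$ is idempotent, say with image $E$ and kernel
$E'$, and $\Omega_R\cong\Hom(E,E')\oplus\Hom(E',E)$. By (\ref{eq:sandwich}) and
Theorem \ref{thm:main2}, $R$ is stably isomorphic to some $R(\Gamma,V)^\fl$. Here
$Y$ is an affine bundle over $\mathbb P^2$, and $c_2(\Omega_Y)$ is the pullback of
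$-3$ times the class of a point. The specialization map
$K_0(\hat O[1/p])\to K_0(Y)$ then shows that $\Omega_R$ is not stably free.
\end{rem}

\section{Appendix: Proof of Theorem \ref{thm:congruent}}
\label{s:appendix}

The first step is to solve the problem for a free group. For odd $p$, let
$\Delta_0=\Aff_p$, and let $\beta$ be a $\Z_p$-lattice in its irreducible
representation of degree $p-1$. For $p=2$, let $\Delta_0$ be dihedral of order $8$,
and let $\beta$ be its standard lattice of rank $2$. Choose a basis in which
$\beta$ is upper triangular modulo $p$.

Let $F_0$ be a finitely generated free group mapping onto $\Delta_0$. For each free
generator $g$, let $\beta'(g)$ be an upper triangular matrix congruent to
$\beta(g)$ modulo $p$ whose diagonal entries are Teichm\"uller representatives.
This defines a representation $\beta'$ of $F_0$. Its character is the sum of the
$p-1$ linear characters of $\Delta_0$ if $p$ is odd, and twice the trivial
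character if $p=2$. So $\mu_0=\chi_\beta-\chi_{\beta'}$ satisfies
$$(\mu_0,\mu_0)\text{ is odd},\qquad(\mu_0,\chi_\beta)=1,\qquad(\mu_0,1)<0 .$$
Hence the virtual character $\mu=\mu_0^{\boxtimes N}$ of $\Delta_0^N$ has the two
properties in the theorem.

We claim that there are a finitely generated free group $F$ mapping onto
$\Delta_0^N$ and representations $\rho_1,\rho_2\colon F\to\GL_r(\Z_p)$ with the
following properties. They are congruent modulo $p^N$, their composition factors
over $\Q_p$ factor through $\Delta_0^N$, and their characters differ by
$\mu_0^{\boxtimes N}$. For $N=1$ take $\beta$ and $\beta'$. To pass from $N$ to
$N+1$, consider the matrices with $r\times r$ blocks
$$t_1=\begin{pmatrix}p&1\\0&0\end{pmatrix},\qquad
t_2=\begin{pmatrix}0&1\\0&p\end{pmatrix},\qquad
u=\begin{pmatrix}1&0\\p&1\end{pmatrix},\qquad\text{so that }ut_1u^{-1}=t_2 .$$
Define representations $\rho_1',\rho_2'$ of the free product $F_0*F$ by
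\begin{align*}
\rho_i'(g)&=\beta'(g)\otimes1+p^{-1}(\beta(g)-\beta'(g))\otimes t_i
&&\text{for the free generators $g$ of }F_0,\\
\rho_i'(g)&=1\otimes\mathrm{diag}(\rho_1(g),\rho_2(g))&&\text{for }g\in F.
\end{align*}
Both are block triangular. The diagonal blocks of $\rho_1'$ are
$\beta\boxtimes\rho_1$ and $\beta'\boxtimes\rho_2$, and those of $\rho_2'$ are
$\beta'\boxtimes\rho_1$ and $\beta\boxtimes\rho_2$. So their characters differ by
$\mu_0^{\boxtimes(N+1)}$. Conjugation by $u$ changes
$\mathrm{diag}(\rho_1(g),\rho_2(g))$ only by the block $p(\rho_1(g)-\rho_2(g))$.
Hence the conjugate of $\rho_1'$ by $1\otimes u$ is congruent to $\rho_2'$ modulo
$p^{N+1}$. This proves the claim.

The second step is to replace $F$ by a finite group. The argument is a concrete
form of the cancellation behind Thomason's theorem on dense subcategories
\cite{thomason}. Let
$$\Lambda=\{(a_1,a_2)\in\Z_p^2: a_1\equiv a_2\bmod p^N\},\qquad
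\epsilon_1=(p^N,0),\qquad\epsilon_2=(0,p^N).$$
Let $\Lambda_i$ be $\Z_p$, with $\Lambda$ acting through the $i$th coordinate. Then
$\Lambda/\Lambda\epsilon_i=\Lambda_{3-i}$. We consider two-term complexes
$[Q\to M]$ of $\Lambda F$-modules which are finitely generated over $\Z_p$ and
which are perfect over $\Lambda$. We start with $Q=0$ and $M=\Lambda^r$, on which
$F$ acts through $(\rho_1,\rho_2)$.

Suppose $M$ is infinite. Choose a torsion-free $\Lambda F$-submodule $L\subset M$
with $L[1/p]$ simple. The ring $\Lambda$ acts on $L$ through some $\Lambda_i$. Add
the $\Lambda$-free module $L\otimes_{\Z_p}\Lambda$ to $Q$, and map it to $M$ by
multiplication. The complex remains perfect. Its subcomplex
$[L\otimes\epsilon_i\to p^NL]$ is acyclic, and we pass to the quotient
$$[\,Q\oplus(L\otimes\Lambda_{3-i})\to M/p^NL\,].$$
This lowers the rank of $M$. After finitely many steps $M$ is finite and
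$Q=Q_1\oplus Q_2$, where $Q_i$ is a $\Lambda_i[\Delta_0^N]$-lattice with the same
character as $\rho_{3-i}$.

Let $\Delta$ be the image of $F$ in the finite group $\Delta_0^N\times\Aut(M)$.
Choose a surjection $(\Lambda\Delta)^m\to M$, and let $Q'$ be the kernel of
$Q\oplus(\Lambda\Delta)^m\to M$. Then $Q'$ has finite projective dimension over the
one-dimensional local ring $\Lambda$, and it has no $p$-torsion. By the
Auslander--Buchsbaum formula it is free over $\Lambda$. The representations
$Q'\otimes_\Lambda\Lambda_2$ and $Q'\otimes_\Lambda\Lambda_1$ of $\Delta$ are
congruent modulo $p^N$. Their characters are those of $\rho_1$ and $\rho_2$, each
increased by $m$ times the regular character. So they differ by $\mu$, and the
proof is complete. \qed

\end{document}
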